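\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of weak-strong uniqueness]{A short proof of weak-strong
uniqueness for renormalized solutions to reaction-cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short and self-contained proof is given of a theorem of Chen and J\"ungel on the
$n$-species Shigesada-Kawasaki-Teramoto system with entropy-dissipating reactions of
arbitrary growth: a renormalized solution and a strong solution with the same initial
data are equal. The proof uses one family of cutoff functions, one passage to the limit,
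and a pointwise estimate with two cases. It needs neither a sign condition on the total
reaction rate nor gradient bounds for the square roots of the densities.
\end{abstract}

\maketitle


\section{Introduction}

Chen and J\"ungel \cite{ChJu19} proved the weak-strong uniqueness of renormalized
solutions to a population model with cross diffusion and reactions of unrestricted
growth. Their proof follows a truncated relative entropy term by term through two
approximation levels. The purpose of this note is to obtain their theorem, under
slightly weaker hypotheses, from a few pointwise inequalities and Fatou's lemma.

The model describes densities $u=(u_1,\ldots,u_n)$ in a bounded Lipschitz domain
$\Omega\subset\R^d$ ($d\ge 1$) by the equations
\begin{equation}\label{1.eq}
  \pa_t u_i - \diver J_i(u) = f_i(u), \quad
  J_i(u) := \sum_{j=1}^n A_{ij}(u)\na u_j - u_ib_i, \quad i=1,\ldots,n,
\end{equation}
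with given drifts $b_i$ and reaction rates $f_i$. The boundary and initial conditions are
\begin{equation}\label{1.bic}
  J_i(u)\cdot\nu = 0\quad\mbox{on }\pa\Omega, \qquad
  u_i(\cdot,0)=u_i^0\quad\mbox{in }\Omega,
\end{equation}
$\nu$ being the outer normal, and the diffusion matrix has the entries
\begin{equation}\label{1.A}
  A_{ij}(u) = \delta_{ij}\bigg(a_{i0} + \sum_{k=1}^n a_{ik}u_k\bigg) + a_{ij}u_i,
  \quad a_{i0},\,a_{ij}\ge 0.
\end{equation}


\subsection{State of the art}

The two-species model goes back to \cite{SKT79}. For $n$ species, global weak solutions
were constructed in \cite{CDJ18} and global renormalized solutions in \cite{ChJu17}. The
latter notion was introduced for reaction-diffusion systems by Fischer \cite{Fis15}, who
also proved weak-strong uniqueness in the absence of cross diffusion \cite{Fis17}.

The closest work after \cite{ChJu19} is that of Hopf \cite{Hop22}. She treats
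energy-reaction-diffusion systems, as well as a class of reaction-cross-diffusion systems
generalizing \cite{ChJu19}, and shortens the argument by means of a pointwise estimate
with four cases. Her theorem concerns \emph{dissipative} renormalized solutions, for which
an entropy inequality is part of the definition. Such an inequality has to be derived
separately. This was done with two successive limits in \cite{Fis17} for diagonal
diffusion and by Daus and Tang \cite[Lemma 2.1]{DaTa19} for population systems with cross
diffusion. More recently, interface conditions were included in \cite{HoTa26}, and the
assumptions on the strong solution were relaxed in \cite{GHJ26}, where the weak solution
is required to be bounded.


\subsection{Key ideas}

The entropy density of the system is
\begin{equation}\label{1.h}
  h(u) = \sum_{i=1}^n\pi_i\big(u_i(\log u_i-1+\lambda_i)+e^{-\lambda_i}\big)\ge 0,
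\end{equation}
with $\pi_i$ and $\lambda_i$ from hypothesis (H2) below. We compare a renormalized
solution $u$ with a strong solution $v$ through
$$
  H = h(u) - h(v) - h'(v)\cdot(\zeta(u)-v),
$$
where $\zeta(u)$ is a compactly supported truncation of $u$. This functional, the
logarithmic cutoff in $\zeta$, and the approximation of $h$ by truncations of
$h(u_1+\eps,\ldots,u_n+\eps)$ are due to Fischer \cite{Fis17}; see also \cite{DaTa19}.
From \cite{Fis17,Hop22} we also take the idea of bounding the production of $H$
pointwise, a constant bound being enough where $u$ is far from $v$. We simplify
the argument in two places.

First, we do not compute the entropy production of $u$ everywhere. Its exact value
matters only where $u$ is close to $v$, and there it is given by the classical formula.
Elsewhere, the upper bound $C-\kappa|\na u|^2$ is all we need. So it suffices to bound the
production of one sequence of approximate entropies from above by
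$C(1+|\na u|^2)$ and to take the pointwise upper limit. No individual integral has to
converge, and the set where a density vanishes needs no separate treatment.

Second, the same crude bound shows in one stroke that the production of $H$ is bounded
from above by a constant, whether $u$ is small, large, or in the transition zone of the
cutoff. This replaces three of the four cases of \cite{Hop22}. Near $v$, a Taylor
expansion gives the bound $C|u-v|^2$. Hence the production is at most
$C\min\{1,|u-v|^2\}$, which is controlled by $H$.


\subsection{Main results}

For a function $\xi$ that is twice differentiable at $u=u(x,t)$, we write
$$
  P[\xi] := -\sum_{i,j=1}^n\pa_i\pa_j\xi(u)J_i(u)\cdot\na u_j
  + \sum_{i=1}^n\pa_i\xi(u)f_i(u).
$$
We call $\xi\in C^\infty([0,\infty)^n)$ \emph{admissible} if $\xi'$ has bounded support.

\begin{definition}\label{def.renorm}
A function $u:\Omega\times(0,T)\to[0,\infty)^n$ with $u_i\in L^2(0,T;H^1(\Omega))$ is a
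\emph{renormalized solution} to \eqref{1.eq}-\eqref{1.A} if, for every admissible $\xi$
and every $\phi\in C_0^\infty(\overline\Omega\times[0,T))$,
\begin{equation}\label{1.renorm}
\begin{aligned}
  -\int_0^T\int_\Omega\xi(u)\pa_t\phi\,dxdt &- \int_\Omega\xi(u^0)\phi(\cdot,0)dx \\
  &= \int_0^T\int_\Omega\bigg(\phi P[\xi]
  - \sum_{i=1}^n\pa_i\xi(u)J_i(u)\cdot\na\phi\bigg)dxdt.
\end{aligned}
\end{equation}
\end{definition}

Our hypotheses are as follows.
\begin{enumerate}
\item[(H1)] Drift: $b_i\in L^\infty(\Omega\times(0,T);\R^d)$ for all $i$.
\item[(H2)] Reactions: $f:[0,\infty)^n\to\R^n$ is locally Lipschitz continuous, and for
some $\pi_i>0$ and $\lambda_i\in\R$,
$$
  h'(y)\cdot f(y) = \sum_{i=1}^n\pi_if_i(y)(\log y_i+\lambda_i)\le 0
  \quad\mbox{for }y\in(0,\infty)^n.
$$
\item[(H3)] Initial data: $u_i^0\in L^\infty(\Omega)$ and $\inf_\Omega u_i^0>0$ for all $i$.
\item[(H4)] Diffusion: $a_{i0}>0$ and $a_{ii}>0$ for all $i$. Moreover, either
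$\pi_ia_{ij}=\pi_ja_{ji}$ for all $i,j$ (detailed balance), or $\pi_i=1$ and
$a_{ii}>\frac14\sum_{j=1}^n(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2$ for all $i$
(weak cross diffusion).
\end{enumerate}

\begin{remark}\rm
In \cite{ChJu19}, it is also assumed that $\sum_if_i(u)\ge 0$ when $\sum_iu_i$ is large.
We do not use this. The definition given there asks that $u_i$ \emph{or} $\sqrt{u_i}$
belong to $L^2(0,T;H^1(\Omega))$, but under (H4) the authors work with both properties
(see \cite[Remark 1]{ChJu19}), and both enter their proof. We need only the first one.
The second one alone does not imply uniqueness; see Remark \ref{rem.source}. The
regularity of $\pa\Omega$, which is left implicit in \cite{ChJu19}, serves only to
approximate test functions by smooth ones.
\qed
\end{remark}

\begin{theorem}[Weak-strong uniqueness]\label{thm.ws}
Assume (H1)-(H4), and let $u$ be a renormalized solution to \eqref{1.eq}-\eqref{1.A}.
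Let $0<T^*\le T$, and let $v$ be a strong solution on $[0,T^*)$. By this we mean that
$v(\cdot,0)=u^0$, that
\begin{equation}\label{1.v}
  c_0\le v_i\le C_0, \quad |\pa_tv_i|+|\na v_i|\le C_0
  \quad\mbox{in }\Omega\times[0,T^*)
\end{equation}
for some $C_0>c_0>0$, and that
\begin{equation}\label{1.strong}
  \int_0^s\int_\Omega\phi\,\pa_tv_i\,dxdt
  = \int_0^s\int_\Omega\big(\phi f_i(v)-J_i(v)\cdot\na\phi\big)dxdt
\end{equation}
for all $i$, $s\in(0,T^*)$, and $\phi\in C^\infty(\overline\Omega\times[0,s])$.
Then $u=v$ in $\Omega\times(0,T^*)$.
\end{theorem}

Section \ref{sec.aux} collects some elementary facts, and the theorem is proved in
section \ref{sec.proof}. No result of the papers cited above is used.


\section{Some auxiliary results}\label{sec.aux}

We begin with the positive definiteness of $h''A$. It is known from \cite{CDJ18}, and we
include a proof that covers both alternatives of (H4).

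\begin{lemma}\label{lem.pd}
There exists $\kappa>0$ such that for $y\in(0,\infty)^n$ and $z_1,\ldots,z_n\in\R^d$,
$$
  \sum_{i,j=1}^n\frac{\pi_i}{y_i}A_{ij}(y)z_i\cdot z_j
  \ge 2\kappa\sum_{i=1}^n\bigg(1+\frac{1}{y_i}\bigg)|z_i|^2.
$$
\end{lemma}

\begin{proof}
With $c_{ij}=\pi_ia_{ij}$, the left-hand side equals
$$
  \sum_{i=1}^n\bigg(\frac{\pi_ia_{i0}}{y_i}+2c_{ii}\bigg)|z_i|^2
  + \sum_{i<j}\bigg(c_{ij}\frac{y_j}{y_i}|z_i|^2 + c_{ji}\frac{y_i}{y_j}|z_j|^2
  + (c_{ij}+c_{ji})z_i\cdot z_j\bigg).
$$
Each term of the second sum is at least
$$
  \big(2\sqrt{c_{ij}c_{ji}}-c_{ij}-c_{ji}\big)|z_i||z_j|
  \ge -\tfrac12\big(\sqrt{c_{ij}}-\sqrt{c_{ji}}\big)^2\big(|z_i|^2+|z_j|^2\big).
$$
The claim follows, since (H4) gives
$2c_{ii}>\frac12\sum_j(\sqrt{c_{ij}}-\sqrt{c_{ji}})^2$ and $a_{i0}>0$.
\end{proof}

From now on, $C$ denotes constants that depend only on the data and on $c_0$, $C_0$.
Any further dependence is shown by a subscript. Set $\sigma(y)=e+\sum_iy_i$.
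Directly from \eqref{1.eq}, \eqref{1.A}, and \eqref{1.h}, we have
\begin{equation}\label{2.growth}
  |J_i(u)|\le C\sigma(u)|\na u_i| + Cu_i(1+|\na u|), \qquad
  \sigma(y)\log\sigma(y)\le C(1+h(y)).
\end{equation}

Fix $\varphi\in C^\infty(\R;[0,1])$ with $\varphi=1$ on $(-\infty,1]$ and $\varphi=0$ on
$[2,\infty)$. For $k\in\N$, let $\varphi_k(r)=\varphi(k^{-1}\log r)$ and
$\varphi_k(0)=1$. Then
\begin{equation}\label{2.cut}
  \varphi_k=1\ \mbox{ on }[0,e^k], \quad \varphi_k=0\ \mbox{ on }[e^{2k},\infty), \quad
  r|\varphi_k'(r)|+r^2|\varphi_k''(r)|\le\frac{C}{k}.
\end{equation}

Finally, we may use more general test functions. In \eqref{1.renorm}, $\xi(u)$ and
$\xi(u^0)$ are bounded, and $P[\xi]$ and $\pa_i\xi(u)J_i(u)$ are integrable. By extension
and mollification, \eqref{1.renorm} therefore holds for all Lipschitz functions $\phi$
that vanish near $t=T$. By \eqref{1.v} and density, \eqref{1.strong} holds for all
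$\phi\in L^2(0,s;H^1(\Omega))$.


\section{Proof of Theorem \ref{thm.ws}}\label{sec.proof}

Fix $s\in(0,T^*)$ and set $Q=\Omega\times(0,s)$. We use the time weight
$\tau(t)=e^{-\Lambda t}\max\{s-t,0\}$. The number $\Lambda>0$ is chosen at the end,
and no constant depends on it.

\subsection{Entropy inequality}

\begin{lemma}\label{lem.ent}
There is a measurable function $\rho$ on $Q$, independent of $\Lambda$, such that
\begin{equation}\label{3.rho}
  \rho\le C-\kappa|\na u|^2\quad\mbox{in }Q, \qquad
  \rho=P[h]\quad\mbox{where }\min_i u_i>0,
\end{equation}
and
\begin{equation}\label{3.ent}
  -\int_Q\tau'h(u)dxdt - \tau(0)\int_\Omega h(u^0)dx \le \int_Q\tau\rho\,dxdt.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=u+\eps(1,\ldots,1)$, where $\eps=\eps_k\in(0,1/k)$ is chosen below, and consider
the admissible function
$$
  \xi_k(u)=\int_0^{h(y)}\varphi_k(r)^2dr.
$$
We abbreviate $\theta=\varphi_k(h(y))$, $\sigma=\sigma(y)$, and
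$E^2=\sum_i(1+1/y_i)|\na u_i|^2$. By the chain rule, $P[\xi_k]=\theta^2I_1-2\theta I_2$,
where
\begin{align*}
  I_1 &= -\sum_{i=1}^n\frac{\pi_i}{y_i}\na u_i\cdot J_i(u) + h'(y)\cdot f(u), \\
  I_2 &= \varphi_k'(h(y))\sum_{i,j=1}^n\pa_ih(y)J_i(u)\cdot\pa_jh(y)\na u_j.
\end{align*}

\emph{Estimate of $I_1$.} Where $\theta\neq 0$, both $u$ and $y$ lie in a bounded set
that depends only on $k$. There, (H2) yields
$$
  h'(y)\cdot f(u)\le h'(y)\cdot(f(u)-f(y))\le C_k\eps(1+|\log\eps|).
$$
Since $|A(u)-A(y)|\le C\eps$, $\eps/y_i\le\sqrt{\eps/y_i}$, and $u_i\le y_i$,
Lemma \ref{lem.pd} gives
$$
  \sum_{i=1}^n\frac{\pi_i}{y_i}\na u_i\cdot J_i(u)
  \ge 2\kappa E^2 - C\sqrt{\eps}E^2 - CE.
$$
We fix $\eps_k$ so small that $C_k\eps(1+|\log\eps|)\le 1$ and
$C\sqrt\eps\le\kappa/2$. Then, by Young's inequality,
\begin{equation}\label{3.I1}
  I_1\le C-\kappa E^2\quad\mbox{where }\theta\neq 0.
\end{equation}

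\emph{Estimate of $I_2$.} Let $G=(E|\na u|)^{1/2}$, so that $|\na u|\le G\le E$.
We have $|\pa_ih(y)|\le C(1+1/y_i)^{1/4}\log\sigma$ and
$y_i|\pa_ih(y)|\le C\sigma\log\sigma$. Together with \eqref{2.growth}, this gives
$$
  |\pa_jh(y)\na u_j|\le CG\log\sigma, \qquad
  |\pa_ih(y)J_i(u)|\le C(1+G)\sigma\log\sigma.
$$
The factor $\varphi_k'(h(y))$ vanishes unless $e^k\le h(y)\le e^{2k}$. In this range,
\eqref{2.growth} shows that $\sigma\log\sigma\le Ch(y)$ and $\log\sigma\le Ck$, so
$|\varphi_k'(h(y))|\le C/(kh(y))\le C/(\sigma\log^2\sigma)$. Hence
$$
  |I_2|\le CG(1+G)\le CE(1+|\na u|).
$$

\emph{The limit $k\to\infty$.} The two estimates and Young's inequality yield an
integrable upper bound that does not depend on $k$:
$$
  P[\xi_k]\le C-\kappa(\theta E)^2+C\theta E(1+|\na u|)\le C(1+|\na u|^2).
$$
Define $\rho=\limsup_{k\to\infty}P[\xi_k]$. At a fixed point $(x,t)$, we have
$\theta=1$ and $I_2=0$, and thus $P[\xi_k]=I_1$, for all large $k$. So \eqref{3.rho}
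follows from \eqref{3.I1} and $\eps_k\to 0$. Now take $\xi=\xi_k$ and $\phi=\tau$ in
\eqref{1.renorm}. As $0\le\xi_k(u)\le C(1+|u|^2)$ and $\xi_k\to h$ pointwise, the
left-hand side converges to that of \eqref{3.ent}. Fatou's lemma, applied to the
right-hand side, finishes the proof.
\end{proof}


\subsection{Relative entropy inequality}

For $m\in\N$, define
$$
  \zeta_i(u)=\varphi_m(\sigma(u))u_i, \qquad
  \ell_i=\pa_ih(v)=\pi_i(\log v_i+\lambda_i), \qquad
  \psi_i=\pi_i\bigg(\frac{\zeta_i(u)}{v_i}-1\bigg),
$$
and
$$
  H = h(u)-h(v)-\ell\cdot(\zeta(u)-v)
  = h(u)-\ell\cdot\zeta(u)+\sum_{i=1}^n\pi_i(v_i-e^{-\lambda_i}).
$$
Since $|\zeta(u)|\le|u|$, we have $H\ge h(u)-C\sigma(u)$, and $h$ grows superlinearly.
We may therefore take $m$ so large that $H\ge 1$ where $\sigma(u)>e^m$, and also
$e^m>e+n(C_0+c_0)$. Where $\sigma(u)\le e^m$, we have $\zeta(u)=u$, so $H$ is the Taylor
remainder of $h$, a uniformly convex function on bounded sets. Consequently,
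\begin{equation}\label{3.coerc}
  \min\{1,|u-v|^2\}\le C_mH \quad\mbox{in }Q.
\end{equation}
Moreover, $\zeta(u^0)=u^0$, so $H$ vanishes at the initial data.

We take $\xi=\zeta_i$ and $\phi=\tau\ell_i$ in \eqref{1.renorm} and sum over $i$:
\begin{align*}
  -\int_Q&\tau'\ell\cdot\zeta(u)dxdt - \tau(0)\int_\Omega h'(u^0)\cdot u^0dx \\
  &= \int_Q\tau\sum_{i=1}^n\bigg(\pi_i\frac{\zeta_i(u)}{v_i}\pa_tv_i + \ell_iP[\zeta_i]
  - \sum_{j=1}^n\pa_j\zeta_i(u)J_j(u)\cdot\na\ell_i\bigg)dxdt.
\end{align*}
We subtract this from \eqref{3.ent} and add, for each $i$, the identity
$$
  -\int_Q\tau'\pi_i(v_i-e^{-\lambda_i})dxdt
  - \tau(0)\int_\Omega\pi_i(u_i^0-e^{-\lambda_i})dx = \int_Q\tau\pi_i\pa_tv_i\,dxdt.
$$
The initial terms cancel. The terms with $\pa_tv$ add up to
$-\int_Q\tau\psi\cdot\pa_tv\,dxdt$, which we rewrite using \eqref{1.strong} with
$\phi=\tau\psi_i$. The result is
\begin{equation}\label{3.rel}
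  -\int_Q\tau'H\,dxdt\le\int_Q\tau R\,dxdt,
\end{equation}
where
$$
  R = \rho + \sum_{i=1}^n\bigg({-\ell_i}P[\zeta_i]
  + \sum_{j=1}^n\pa_j\zeta_i(u)J_j(u)\cdot\na\ell_i
  + J_i(v)\cdot\na\psi_i - \psi_if_i(v)\bigg).
$$


\subsection{Estimate of $R$}

Set $w=u-v$. We claim that, for sufficiently large $m$,
\begin{equation}\label{3.R}
  R\le C_m\min\{1,|w|^2\}\quad\mbox{a.e.\ in }Q.
\end{equation}
It is enough to show that $R\le C_m$ everywhere and that $R\le C|w|^2$ where
$|w|\le c_0/2$.

\medskip\noindent{\bf The constant bound.}
By \eqref{2.cut} and \eqref{2.growth}, we have $|\zeta_i''(u)|\le C/(m\sigma(u))$ and
$|J_j(u)|\le C\sigma(u)(1+|\na u|)$. So the terms of $R$ that contain $\zeta_i''$ are
bounded by $(C/m)|\na u|(1+|\na u|)$. All other terms except $\rho$ are bounded by
$C_m(1+|\na u|)$, by \eqref{1.v} and because $\zeta$ has bounded support. With
\eqref{3.rho}, we obtain
$$
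  R\le\bigg(\frac{C}{m}-\kappa\bigg)|\na u|^2+C_m(1+|\na u|).
$$
We now fix $m$ so large that, in addition, $C/m\le\kappa/2$. Then $R\le C_m$.

\medskip\noindent{\bf The quadratic bound.}
Let $|w|\le c_0/2$. Then $c_0/2\le u_i\le C_0+c_0$, so $\rho=P[h]$ and $\zeta$ is the
identity near $u$. With $X_i=\na u_i/u_i-\na v_i/v_i$, we have
$\na\psi_i=\pi_i(u_i/v_i)X_i$ and $P[\zeta_i]=f_i(u)$. Hence
$$
  R = -\sum_{i=1}^n\pi_iX_i\cdot\bigg(J_i(u)-\frac{u_i}{v_i}J_i(v)\bigg)
  + \sum_{i=1}^n\pi_i\bigg(f_i(u)\log\frac{u_i}{v_i}-f_i(v)\frac{w_i}{v_i}\bigg).
$$
The second sum is $O(|w|^2)$, since $\log(u_i/v_i)=w_i/v_i+O(|w|^2)$ and
$f_i(u)-f_i(v)=O(|w|)$. In the first sum, the drift terms cancel, and \eqref{1.v} gives
$$
  X_i=\frac{\na w_i}{u_i}+O(|w|), \qquad
  J_i(u)-\frac{u_i}{v_i}J_i(v)=\sum_{j=1}^nA_{ij}(u)\na w_j+O(|w|).
$$
By Lemma \ref{lem.pd} and Young's inequality,
$$
  R\le-2\kappa|\na w|^2+C|w||\na w|+C|w|^2\le C|w|^2.
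$$
This proves \eqref{3.R}.


\subsection{End of the proof}

By \eqref{3.coerc} and \eqref{3.R}, we can choose $\Lambda>0$ such that
$R\le\Lambda H$. Since $-\tau'=\Lambda\tau+e^{-\Lambda t}$ on $(0,s)$ and
$H\in L^1(Q)$, inequality \eqref{3.rel} becomes
$$
  \int_Qe^{-\Lambda t}H\,dxdt\le 0.
$$
In view of \eqref{3.coerc}, $u=v$ a.e.\ in $Q$. As $s<T^*$ was arbitrary, $v$ is the
continuous representative of $u$ in $\Omega\times(0,T^*)$.

In \cite{ChJu19}, the time slices $u(t)$ are those for which \eqref{1.renorm} holds in
integrated form on every interval $[0,t]$. Then $t\mapsto\int_\Omega\xi(u(t))\phi\,dx$ is
continuous for all admissible $\xi$ and smooth $\phi$, so that $u(t)=v(t)$ for every
$t\in(0,T^*)$.
\qed

\begin{remark}\label{rem.source}\rm
The condition $u_i\in L^2(0,T;H^1(\Omega))$ in Definition \ref{def.renorm} cannot be
replaced by $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$, because \eqref{1.renorm} does not
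detect point sources. The following example plays no role in the proof.

Let $\Omega$ be the unit ball of $\R^3$, $n=1$, $a_{10}=a_{11}=1$, $b=0$, $f=0$, and
$u^0=1$. Then $v=1$ is a strong solution. Let $\mu_k\ge 0$ be smooth, radially
nonincreasing functions of unit mass supported in $\{|x|\le 1/k\}$, $k\ge 2$. Let $u^{(k)}$ be the
classical solution to $\pa_tu-\Delta(u+u^2)=\mu_k$ and \eqref{1.bic}. By the maximum
principle, $u^{(k)}\ge 1$ is radially nonincreasing. Its mass is $|\Omega|+t$, so
$u^{(k)}\le C|x|^{-3}$. By parabolic regularity, a subsequence converges away from $x=0$
to a classical solution $u$ of the equation without source.

The test function $1-1/u^{(k)}$ bounds $\sqrt{u^{(k)}}$ in $L^2(0,T;H^1(\Omega))$, and
hence $u^{(k)}$ in $L^1(0,T;L^3(\Omega))$. Thus $\sqrt u\in L^2(0,T;H^1(\Omega))$, and no
mass concentrates at the origin. So $u$ has mass $|\Omega|+t$ for a.e.\ $t$, and
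$u\neq v$. Identity \eqref{1.renorm} holds for all $\phi$ that vanish near $x=0$. It
extends to all $\phi$, since $P[\xi]\in L^1$, $\xi'(u)J_1(u)\in L^2$, and a point has
zero $H^1$ capacity in $\R^3$.
\qed
\end{remark}


\end{document}
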